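\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title{The Conway Spinor and Twined Elliptic Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Co}{\textsl{Co}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Db}{\operatorname{D}^{\rm b}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Stabo}{\operatorname{Stab}^{\circ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vsnt}{V^{s\natural}_{\tw}}

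\newtheorem{theorem}{Theorem}[section]
\newtheorem*{stheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Duncan and Mack-Crane used the Conway moonshine module to attach a weak Jacobi form of weight zero and index one to each symplectic derived autoequivalence of a projective K3 surface that fixes a stability condition in Bridgeland's component. Their proof of modularity rests on the genus zero theorem of Conway moonshine and a class-by-class inspection of cusps. We give a short proof that uses neither. Each of the functions is a specialization of one theta series, and its regularity at every cusp follows from the fact that a path joining antipodal points of a unit sphere has length at least $\pi$. The proof supplies an explicit level, decides exactly when the invariance group contains some $\Gamma_0(N)$, and also covers the forms of higher index.
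\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a short, uniform proof of the main theorem of Duncan and Mack-Crane \cite{DM2}, according to which certain graded traces on the Conway moonshine module are weak Jacobi forms.

\subsection{K3 Surfaces and Jacobi Forms}\label{sec:intro:k3}

Let $X$ be a projective complex K3 surface, and let $\sigma$ lie in Bridgeland's component $\Stabo(X)$ of its space of stability conditions. These data determine a positive four-space $\Pi$ in the real Mukai lattice. By work of Gaberdiel--Hohenegger--Volpato \cite{GHV} and Huybrechts \cite{Huy}, the group $\Aut_s(\Db(X),\sigma)$ of symplectic autoequivalences fixing $\sigma$ embeds in the Conway group $\Co_0$. This embedding is used in \cite{DM2} to define a series $\phi_g$ for each such autoequivalence $g$ (cf.\ (\ref{eqn:phig})). Put
\begin{gather}\label{eqn:delta}
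\delta_g:=\det(1-g\mid\Pi^\perp),
\end{gather}
a non-negative integer. We prove the following.

\begin{stheorem}[\ref{thm:main}]
If $g\in\Aut_s(\Db(X),\sigma)$ has order $n$, then $\phi_g$ is a weak Jacobi form of weight $0$ and index $1$ for $\Gamma_1(n^2)$. If $\delta_g$ is a square (possibly zero), it is one for $\Gamma_0(n^2)$. Otherwise it is not invariant under any $\Gamma_0(N)$.
\end{stheorem}

Theorem 9.5 of \cite{DM2} asserts that $\phi_g$ has ``some level''. In the introduction to \cite{DM2} this means invariance under a congruence subgroup, and in that sense we prove the assertion for every $g$. In \S3 of \cite{DM2} the term is narrowed to invariance under some $\Gamma_0(N)$. In the narrow sense we prove the assertion whenever it is true, and show that it is false in the remaining cases. These are the eight classes whose constant $D_g=\pm\sqrt{\delta_g}$ is irrational in Table 3 of \cite{DM2}. The point is that the eta quotients occurring in the proof of Proposition 9.4 there can carry a quadratic character, as $\eta(5\tau)^5/\eta(\tau)$ does. Groups smaller than $\Gamma_0(N)$ already appear in the study of sigma model twining genera in \cite{CHVZ}, so we do not claim this phenomenon as new.

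\subsection{Conway Moonshine}

The difficult part of the theorem is the absence of poles at cusps. In \cite{DM2} the series $\phi_g$ is first expanded in the standard generators of the ring of weak Jacobi forms, using an eta quotient identity from \cite{DM1}. A weight two coefficient is then rewritten with a Hecke operator, its possible poles are located with the genus zero theorem of \cite{DM1}, and they are excluded by examining the genus zero groups one class at a time. We know of no earlier proof that avoids such an examination.

We use none of these steps. The expansions of $\phi_g$ at all cusps are given by one formula (Lemma \ref{lem:slash}), and the exponents in it are non-negative by one inequality (Proposition \ref{prop:key}). Beyond what is needed to define $\phi_g$, we use classical theta function identities and a single fact about the Conway group, namely the list of its smallest character degrees.

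\subsection{Supersymmetry}

The inequality comes from a spinor fixed by $\Co_0$. This spinor is the superconformal vector of Duncan \cite{Dun}, whose work goes back to a suggestion of Frenkel--Lepowsky--Meurman \cite{FLM}. The property (\ref{eqn:isom}) that we need is a form of the orthogonality condition in Duncan's characterization of $\Co_0$. Harvey--Moore \cite{HM} interpret the spinor as a quantum error correcting code. We give a direct proof of both its existence and this property.

In physical language our inequality is the supersymmetric bound $L(0)-\frac{c}{24}\geq0$ in twisted Ramond sectors. The ground states of these sectors were computed by Furet--Johnson-Freyd \cite{FJF}, and the supersymmetry is used to control twined partition functions in \cite{AGHV,AOT}. It is also noted in \cite{AGHV} that a fixed vector allows one to exchange the two half-spin sectors, and we make such an exchange in Proposition \ref{prop:weak}. Theta function formulas for the traces appear in \cite{CDDHKW,DM2,AOT}, and specializing a Jacobi form at torsion points is a standard device (cf.\ \cite{EZ,KM}).

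Our contribution is to reduce the cusp condition to a length estimate in the finite-dimensional spin module, so that no superconformal algebra or $g$-twisted module has to be constructed. The estimate itself is of the kind familiar from the Mandelstam--Tamm bound \cite{MT}.

\subsection{Organization}

We introduce the theta series in \S\ref{sec:mod} and prove the inequality in \S\ref{sec:spin}. In \S\ref{sec:module} we recall the definition of $\phi_g$ and express it through the theta series. The theorem is proved in \S\ref{sec:tg}, and extended to higher index in \S\ref{sec:um}.

Throughout, $\ii=\sqrt{-1}$, $e(x):=e^{2\pi\ii x}$, $q:=e(\tau)$ and $y:=e(z)$.

\section{Modular Forms}\label{sec:mod}

For a holomorphic function $\phi$ on $\HH\times\CC$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$, set
\[
(\phi|_m\gamma)(\tau,z):=e\left(-\frac{mcz^2}{c\tau+d}\right)\phi\left(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\right).
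\]
Then $\phi$ is a {\em weak Jacobi form} of weight $0$ and index $m$ for $\Gamma<\SL_2(\ZZ)$ if
\begin{enumerate}
\item[(J1)] $q^{mk^2}y^{2mk}\phi(\tau,z+k\tau+l)=\phi(\tau,z)$ for all $k,l\in\ZZ$;
\item[(J2)] $\phi|_m\gamma=\phi$ for all $\gamma\in\Gamma$;
\item[(J3)] for every $\gamma\in\SL_2(\ZZ)$, the expansion of $\phi|_m\gamma$ has no negative powers of $q$.
\end{enumerate}

Let $\eta$ be the Dedekind eta function and let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions. Thus $\vartheta_3(\tau,z)$ and $\vartheta_2(\tau,z)$ are the sums of $q^{r^2/2}y^r$ over $r\in\ZZ$ and $r\in\ZZ+\frac12$, respectively, while $\vartheta_4(\tau,z)=\vartheta_3(\tau,z+\frac12)$ and $\vartheta_1(\tau,z)=-\vartheta_2(\tau,z+\frac12)$. For $w\in\CC^{12}$ put $\Theta_k(\tau,w):=\prod_{j=1}^{12}\vartheta_k(\tau,w_j)$.

Let $Q<\ZZ^{12}$ be the even lattice of vectors with even coordinate sum, and let $\rho:=(\frac12,\dots,\frac12)$. Consider the two cosets $Q_1:=\ZZ^{12}\setminus Q$ and $Q_2:=Q+\rho$, and put $\epsilon=1$ on $Q_1$ and $\epsilon=-1$ on $Q_2$. Our theta series is
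\begin{gather}\label{eqn:Phi}
\Phi(\tau,w):=\frac{\Theta_3-\Theta_4-\Theta_2-\Theta_1}{2\eta^{12}}
=\frac1{\eta(\tau)^{12}}\sum_{\lambda\in Q_1\cup Q_2}\epsilon(\lambda)\,q^{|\lambda|^2/2}e(\lambda\cdot w).
\end{gather}
It is holomorphic on $\HH\times\CC^{12}$, and for all $\gamma\in\SL_2(\ZZ)$ it satisfies
\begin{gather}\label{eqn:Phimod}
\Phi\left(\frac{a\tau+b}{c\tau+d},\frac{w}{c\tau+d}\right)=e\left(\frac{c\,w\cdot w}{2(c\tau+d)}\right)\Phi(\tau,w).
\end{gather}
It suffices to check this on generators. Under $\tau\mapsto\tau+1$ both $\eta^{12}$ and the sum change sign, since every $|\lambda|^2$ is odd. Under $(\tau,w)\mapsto(-1/\tau,w/\tau)$, Jacobi's inversion formulas fix $\Theta_1/\eta^{12}$ and $\Theta_3/\eta^{12}$ and exchange $\Theta_2/\eta^{12}$ with $\Theta_4/\eta^{12}$, up to the common factor $e(w\cdot w/2\tau)$.

\begin{lemma}\label{lem:slash}
Let $v\in Q$ and $x\in\QQ^{12}$ be orthogonal. Put $m:=|v|^2/2$ and $\Phi_x(\tau,z):=\Phi(\tau,x+zv)$. Then $\Phi_x$ satisfies (J1), and for every $\gamma\in\SL_2(\ZZ)$,
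\begin{gather}\label{eqn:cusp}
\Phi_x|_m\gamma=\frac{e(cd|x|^2/2)}{\eta(\tau)^{12}}\sum_{\lambda\in Q_1\cup Q_2}\epsilon(\lambda)\,e(d\lambda\cdot x)\,q^{|\lambda+cx|^2/2}\,y^{\lambda\cdot v}.
\end{gather}
If $cx\in Q$, then
\begin{gather}\label{eqn:level}
\Phi_x|_m\gamma=e(-cd|x|^2/2)\,\Phi_{dx}.
\end{gather}
\end{lemma}
\begin{proof}
For (J1), note that $\lambda\cdot v\in\ZZ$ and shift $\lambda$ by $kv$ in (\ref{eqn:Phi}). Next apply (\ref{eqn:Phimod}) with $w=(c\tau+d)x+zv$. Since $w\cdot w=(c\tau+d)^2|x|^2+2mz^2$, we obtain
\[
\Phi_x|_m\gamma=e\big(c(c\tau+d)|x|^2/2\big)\,\Phi\big(\tau,(c\tau+d)x+zv\big),
\]
and (\ref{eqn:Phi}) turns this into (\ref{eqn:cusp}). If $cx\in Q$, replacing $\lambda$ by $\lambda-cx$ in (\ref{eqn:cusp}) gives (\ref{eqn:level}).
\end{proof}

\section{Lifting to the Spin Group}\label{sec:spin}

Let $\Lambda$ be the Leech lattice, and set $E:=\Lambda\otimes\RR$, $\fa:=\Lambda\otimes\CC$ and $G:=\Aut(\Lambda)=\Co_0$. Let $\Cliff(\fa)$ be the Clifford algebra with relations $u^2=-\langle u,u\rangle$, and let $S$ be its irreducible module, of dimension $2^{12}$.

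The group $G$ is perfect with trivial Schur multiplier \cite{ATLAS}, so the inclusion $G<\SO(E)$ has a unique lift $g\mapsto\wh g$ to $\Spin(E)$. Write $\wh G$ for the image and $\zz\in\wh G$ for the lift of $-1\in G$. The one further fact that we need concerns $\Co_1=G/\{\pm1\}$, and is read from \cite{ATLAS}.
\begin{quote}
$(*)$\quad The group $\Co_1$ has exactly four irreducible characters of degree at most $2048$. Their degrees are $1$, $276$, $299$ and $1771$.
\end{quote}

Call an orthonormal basis $e_1,\dots,e_{24}$ of $E$ {\em positive} if $e_1\cdots e_{24}=\zz$. Any orthonormal basis is positive, or becomes so when one vector is negated. Given a positive basis, the elements $X_j:=e_{2j}e_{2j-1}$ commute and square to $-1$, and we define a homomorphism $t:\CC^{12}\to\Spin(\fa)$ by
\[
t(w):=\exp\Big(\pi\sum_{j=1}^{12}w_jX_j\Big)=\prod_{j=1}^{12}(\cos\pi w_j+X_j\sin\pi w_j).
\]
The element $t(w)$ multiplies $e_{2j-1}\pm\ii e_{2j}\in\fa$ by $e(\pm w_j)$. Its eigenvalues on $S$ are the $e(s\cdot w)$ for $s\in\{\pm\frac12\}^{12}$. From the product formula we see that
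\begin{gather}\label{eqn:tcosets}
\ker t=Q,\qquad t=-1\text{ on }Q_1,\qquad t=\zz\text{ on }Q_2.
\end{gather}

The next result is the heart of the proof.

\begin{proposition}\label{prop:key}
If $w\in\RR^{12}$ and $-t(w)\in\wh G$, then $|w|\geq1$.
\end{proposition}
\begin{proof}
Give $S$ a Hermitian norm invariant under the finite group generated by the $e_j$. Each $e_j$ is then skew-Hermitian, so the unit vectors of $E$ act unitarily, and hence so does $\Spin(E)$.

The subspace $S^0<S$ fixed by $\zz$ is a $\Co_1$-module of dimension $2048$. The numbers $276$, $299$ and $1771$ are multiples of $23$, and $2048$ is not. By $(*)$, therefore, $\wh G$ fixes a unit vector $\psi\in S^0$.

Let $\mathfrak g$ be the real span of the $e_ie_j$ with $i<j$. Under conjugation it is the $\Co_1$-module $\bigwedge^2E$, and the norm $|\cdot|$ for which these $e_ie_j$ are orthonormal is invariant. This module is non-trivial and has dimension $276$, so it is irreducible by $(*)$. The quadratic form $Y\mapsto\|Y\psi\|^2$ on $\mathfrak g$ is also invariant, so it is a multiple of $|Y|^2$. Both forms equal $1$ at $e_1e_2$, whence
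\begin{gather}\label{eqn:isom}
\|Y\psi\|=|Y|\quad\text{for all }Y\in\mathfrak g.
\end{gather}

Now consider the path $r\mapsto t(rw)\psi$, for $0\leq r\leq1$, in the unit sphere of $S$. By (\ref{eqn:isom}) it has constant speed $\pi\|\sum_jw_jX_j\psi\|=\pi|w|$. It begins at $\psi$, and it ends at $-\psi$ because $-t(w)\in\wh G$. Its length $\pi|w|$ is therefore at least $\pi$.
\end{proof}

\section{The Conway Moonshine Module}\label{sec:module}

We need the twisted module $\vsnt$ of \cite{DM1,DM2} only as a graded representation of $\Spin(\fa)$. Let $\fa(-r)$ be a copy of $\fa$ in degree $r$, and form
\[
A:=\bigwedge\Big(\bigoplus_{k>0}\fa(-k+\tfrac12)\Big),\qquad
A_\tw:=\bigwedge\Big(\bigoplus_{k>0}\fa(-k)\Big)\otimes S.
\]
The operator $L(0)$ is the degree on $A$, and the degree plus $\frac32$ on $A_\tw$. With a superscript $j$ denoting the $(-1)^j$-eigenspace of $\zz$, we have by definition $\vsnt=A^1\oplus A^0_\tw$. The central charge is $12$.

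By the Jacobi triple product identity, the traces of $t(w)q^{L(0)-1/2}$ on $A$ and $A_\tw$ are $\Theta_3/\eta^{12}$ and $\Theta_2/\eta^{12}$. Inserting $\zz=t(\rho)$ changes these to $\Theta_4/\eta^{12}$ and $\Theta_1/\eta^{12}$. Hence
\begin{gather}\label{eqn:trace}
-\tr_{\vsnt}\zz\,t(w)\,q^{L(0)-1/2}=\Phi(\tau,w).
\end{gather}

Now let $X$, $\sigma$ and $\Pi$ be as in \S\ref{sec:intro:k3}. The construction in \S9 of \cite{DM2} identifies the complexified Mukai lattice isometrically with $\fa$, in such a way that $\Aut_s(\Db(X),\sigma)$ becomes a subgroup of $G$ fixing $\Pi$ pointwise. (The negative-definite Leech lattice used there is $\ii\Lambda$.) It also chooses an orthonormal basis $u_1,\dots,u_4$ of $\Pi$, and an operator $J(0)$ such that $y^{J(0)}$ is the action of
\[
\exp\big(\pi z(u_2u_1+u_4u_3)\big)\in\Spin(\fa).
\]
The series in question is
\begin{gather}\label{eqn:phig}
\phi_g:=-\tr_{\vsnt}\zz\,\wh g\,y^{J(0)}q^{L(0)-1/2}.
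\end{gather}
Our argument applies to any $g\in G$ and any orthonormal $u_1,\dots,u_4\in\fa$ fixed by $g$, so it is valid for every choice made in this construction.

\begin{lemma}\label{lem:normal}
Let $g$ have order $n$, and take $v=(0,\dots,0,1,1)$. There are a positive basis of $E$ and a vector $x\in\frac1nQ$, with $x_{11}=x_{12}=0$, such that $\wh g=t(x)$ and $\phi_{g^d}=\Phi_{dx}$ for all $d\in\ZZ$.
\end{lemma}
\begin{proof}
We may assume that the $u_i$ lie in $E$. Indeed, they extend to an orthonormal basis of the fixed space $\fa^g=E^g\otimes\CC$, so some element of $\Spin(\fa^g)$ carries them into $E^g$. This element commutes with $\zz$ and with $\wh g\in\Spin((\fa^g)^\perp)$, so conjugating by it does not change any $\phi_{g^d}$.

Put $e_{20+i}:=u_i$, and complete these vectors to an orthonormal basis of $E$ such that $g$ rotates each plane $\RR e_{2j-1}+\RR e_{2j}$. Negate $e_1$ if necessary to make the basis positive. Then $\wh g=\pm t(x)$ for some $x\in\RR^{12}$ with $x_{11}=x_{12}=0$, and we remove a minus sign by adding $1$ to $x_1$. As $\wh g^n=1$, we have $nx\in Q$ by (\ref{eqn:tcosets}). Finally $\wh g^dy^{J(0)}=t(dx+zv)$, and (\ref{eqn:trace}) applies.
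\end{proof}

\section{Twining Genera}\label{sec:tg}

Keep $g$, $n$, $x$ and $v$ as in Lemma \ref{lem:normal}. We treat all the cusps at once.

\begin{proposition}\label{prop:weak}
The function $\phi_g$ satisfies (J3).
\end{proposition}
\begin{proof}
We have $\eta^{-12}=q^{-1/2}(1+O(q))$. By (\ref{eqn:cusp}) it is therefore enough to show that $|\lambda+cx|\geq1$ for all $c\in\ZZ$ and $\lambda\in Q_1\cup Q_2$.

If $\lambda\in Q_1$ then $-t(\lambda+cx)=\wh g^c\in\wh G$, and Proposition \ref{prop:key} applies. If $\lambda\in Q_2$, let $\lambda'$ be obtained by negating its last coordinate. Then $\lambda-\lambda'\in Q_1$, so $-t(\lambda'+cx)=\zz\wh g^c\in\wh G$. Since $x_{12}=0$, Proposition \ref{prop:key} gives $|\lambda+cx|=|\lambda'+cx|\geq1$.
\end{proof}

Together with Lemma \ref{lem:slash}, this already shows that $\phi_g$ is a weak Jacobi form for $\Gamma_1(n^2)$. To decide the question of $\Gamma_0(N)$ we compare $\phi_g$ with $\phi_{g^d}$. Define $\eta_{\pm g}(\tau):=q\prod_{k>0}\det(1\mp q^kg\mid\fa)$ and
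\[
C:=\prod_{j=1}^{12}\big(e(x_j/2)+e(-x_j/2)\big),\qquad
D:=\prod_{j=1}^{10}\big(e(x_j/2)-e(-x_j/2)\big).
\]
Then $D^2=\prod_{j\leq10}(1-e(x_j))(1-e(-x_j))=\delta_g$. Both $C$ and $D$ are integer combinations of the eigenvalues $e(s\cdot x)$ of $\wh g$ on $S$, which are $n$-th roots of unity. So for $d$ coprime to $n$, replacing $x$ by $dx$ acts on $C$ and $D$ by the automorphism $\kappa_d:e(1/n)\mapsto e(d/n)$ of $\QQ(e(1/n))$.

\begin{proposition}\label{prop:galois}
If $d$ is coprime to $n$, then
\[
\phi_{g^d}-\phi_g=\frac{\kappa_d(D)-D}{2}\,\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^6}\,\eta_g(\tau).
\]
\end{proposition}
\begin{proof}
Applying the triple product identity to the four terms of (\ref{eqn:Phi}) recovers the formula of Proposition 9.2 in \cite{DM2},
\begin{align*}
2\phi_g={}&\frac{\vartheta_3(\tau,z)^2}{\vartheta_3(\tau,0)^2}\frac{\eta_{-g}(\tau/2)}{\eta_{-g}(\tau)}
-\frac{\vartheta_4(\tau,z)^2}{\vartheta_4(\tau,0)^2}\frac{\eta_{g}(\tau/2)}{\eta_{g}(\tau)}\\
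&-C\,\frac{\vartheta_2(\tau,z)^2}{\vartheta_2(\tau,0)^2}\,\eta_{-g}(\tau)
+D\,\frac{\vartheta_1(\tau,z)^2}{\eta(\tau)^6}\,\eta_g(\tau).
\end{align*}
The characteristic polynomial of $g$ is rational, so $g^d$ has the same one, and $\eta_{\pm g}$ is unchanged. It remains to see that $C$ is rational. We have $C=\tr_S\wh g$, and $\tr_S\zz\wh g=\prod_j(-2\sin\pi x_j)=0$, so $C=2\tr_{S^0}\wh g$. By $(*)$, each irreducible constituent of $S^0$ is determined by its degree, so its character is Galois invariant.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a projective complex K3 surface, let $\sigma\in\Stabo(X)$, and let $g\in\Aut_s(\Db(X),\sigma)$ have order $n$. Then $\phi_g$ is a weak Jacobi form of weight $0$ and index $1$ for $\Gamma_1(n^2)$. If $\delta_g$ is a square (possibly zero), it is one for $\Gamma_0(n^2)$. Otherwise it is not invariant under any $\Gamma_0(N)$.
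\end{theorem}
\begin{proof}
The function $\phi_g=\Phi_x$ is holomorphic. It satisfies (J1) with $m=1$ by Lemma \ref{lem:slash}, and (J3) by Proposition \ref{prop:weak}. Since $nx$ lies in the even lattice $Q$, we have $n^2|x|^2\in2\ZZ$, and so (\ref{eqn:level}) gives
\begin{gather}\label{eqn:final}
\phi_g|_1\gamma=\phi_{g^d}\quad\text{for all }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(n^2).
\end{gather}
If $\gamma\in\Gamma_1(n^2)$ then $g^d=g$, which proves the first claim.

By (\ref{eqn:final}) and Proposition \ref{prop:galois}, an element $\gamma\in\Gamma_0(n^2)$ fixes $\phi_g$ if and only if $\kappa_d(D)=D$. This always holds when $\delta_g=D^2$ is a square. If $\delta_g$ is not a square, it fails for some unit $d$ modulo $n$. Given $N$, represent this unit by an integer $d$ coprime to $N$. Then a matrix in $\SL_2(\ZZ)$ with bottom row $(Nn^2,d)$ lies in $\Gamma_0(N)$ and does not fix $\phi_g$.
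\end{proof}

The last case does occur. The group $\Co_0$ contains an element of order $5$ with characteristic polynomial $(T^5-1)^5/(T-1)$. It fixes a lattice of rank $4$, so it arises from some pair $(X,\sigma)$ by \cite{Huy} (cf.\ Theorem 4.2 of \cite{DM2}), and it has $\delta_g=5^5$.

The proof also shows that $n^2$ may be replaced by any positive multiple $N$ of $n$ with $N|x|^2\in2\ZZ$, and (\ref{eqn:level}) gives the multiplier on $\Gamma_0(n)$.

\section{Umbral Moonshine}\label{sec:um}

Motivated by umbral moonshine, \S10 of \cite{DM2} introduces analogues $\phi_g^{(\ell)}$ of $\phi_g$ for $2\leq\ell\leq7$. Put $m:=\ell-1$, and suppose that $g\in G$ fixes orthonormal vectors $u_1,\dots,u_{4m}\in\fa$, with span $\Pi$. Then $\phi_g^{(\ell)}$ is defined by (\ref{eqn:phig}), with $y^{J(0)}$ now acting as $\exp(\pi z\sum_{j=1}^{2m}u_{2j}u_{2j-1})$. Define $\delta_g$ by (\ref{eqn:delta}), using this $\Pi$.

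\begin{theorem}\label{thm:um}
If $g$ has order $n$, then $\phi_g^{(\ell)}$ is a weak Jacobi form of weight $0$ and index $\ell-1$ for $\Gamma_1(n^2)$, and for $\Gamma_0(n^2)$ if $\delta_g$ is a square.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{lem:normal} gives $\phi^{(\ell)}_{g^d}=\Phi_{dx}$, where the last $2m$ coordinates of $x$ vanish, and $v$ has entries $\pm1$ in those positions and zeros elsewhere. (A minus sign is needed only when $m=6$. Then $g=1$ and $x=0$, and we may have to negate $e_{24}$ to make the basis positive.) Thus $v\in Q$, $|v|^2=2m$ and $x\cdot v=0$. Lemma \ref{lem:slash}, Proposition \ref{prop:weak} and (\ref{eqn:final}) now hold with index $m$ and the same proofs.

In the proof of Proposition \ref{prop:galois}, the theta quotients are replaced by their $m$-th powers, up to a sign in the last term, and $D$ becomes a product over $j\leq12-2m$. We still have $D^2=\delta_g$. Hence $\phi^{(\ell)}_{g^d}=\phi^{(\ell)}_g$ for all $d$ coprime to $n$ when $\delta_g$ is a square.
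\end{proof}

This recovers Theorem 10.4 of \cite{DM2}. For $\ell>2$ the values of $D$ tabulated there are all integers, so the $\Gamma_0(n^2)$ conclusion applies to them.

\end{document}
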